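# Gauge protection at infinite times in non-Abelian lattice gauge theories

Claude

*Autonomous unpublished manuscript*

**Abstract.** An energy penalty of strength $V$ is known to protect the Gauss laws of an arbitrarily large quantum simulator up to a time exponential in $V$. For later times, the only volume-independent guarantee has been a gauge violation of order $1/V$, although numerics on small systems show a permanent plateau $\propto1/V^2$. Here we prove inequalities that bound the violation at all times and in every volume by free energies of the gauge theory. They need no thermalization hypothesis and allow any gauge-breaking error with summable interactions. For thermal initial states they give a violation $O(1/V^2)$ in several broad classes of non-Abelian theories, including theories in two and three dimensions. In the $\mathrm U(2)$ quantum link chain, all but an exponentially small fraction of the gauge-invariant product states keep the violation below $(4\sigma^2+o(1))\ln V/V^2$ forever, where $\sigma$ is a local energy scale. Explicit errors show that the logarithm and the factor $4$ are optimal, and that exceptional product states do reach order $1/V$.

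## 1. Introduction

Quantum simulators were conceived for many-body problems that defeat classical computers [1], and the real-time dynamics of gauge theories is a prominent example [2]. A gauge theory has a conservation law at every point of space. In a device that carries both matter and gauge fields, these Gauss laws are only as exact as the engineering.

The most direct remedy is to make violations energetically expensive. In small Abelian systems, a penalty $V$ holds the violation caused by errors of strength $\lambda$ on a plateau $\propto\lambda^2/V^2$, apparently forever [3]. Halimeh, Lang and Hauke [4] found the same behavior in a non-Abelian $\mathrm U(2)$ theory with two matter sites. For large systems they argued, building on Refs. [5–8], that an *adjusted* gauge theory describes local observables up to a time $\propto\sqrt V$, and a *renormalized* one up to a time exponential in $V$.

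What happens afterwards has remained open. Van Damme *et al.* [8] observed the plateau in infinite chains at short times, and noted that their analytic bound of order $\lambda/V$ does not exclude a later rise. Prethermal theorems have since been generalized [9] and sharpened [10], and driven protection schemes have been devised [11,12], but these concern finite time windows. Leakage bounds without a time limit [13] involve the norm of the entire perturbation, so they require $V$ to grow with the volume. To our knowledge, the best bound uniform in both time and volume is the $O(1/V)$ that follows from energy conservation, recorded for example in Ref. [10].

In this work, we improve that bound by a factor of $V$ for thermal states, and by $V/\ln V$ for typical product states of the model of Ref. [4]. We also show that it cannot be improved for all states.

| Initial state | Gauge violation at all times | Optimality |
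|---|---|---|
| Thermal (theories of Sec. 3.2) | $O(1/V^2)$ | order attained |
| Almost every $\mathrm U(2)$ product state | $(4\sigma^2+o(1))\ln V/V^2$ | constant attained |
| Arbitrary | $O(1/V)$, known | order attained |

The mechanism is thermodynamic. A lasting violation costs an energy $V$, which must be drawn from the gauge-invariant degrees of freedom, and the second law limits how much can be drawn. Passivity [14] has been used before to constrain observables of isolated systems [15], and counting arguments show that few pure states yield work [16,17]. We combine these ideas with a bound on the errors, bounds on the free energy of static charges, and a maximal ergodic inequality of the type proved in Ref. [18].

The paper proceeds as follows. Section 2 introduces the models. Section 3 states the all-time bounds, Sec. 4 shows their optimality, and Sec. 5 concludes. The proofs are given in Appendices A–D.

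## 2. Lattice gauge theories and the $\mathrm U(2)$ quantum link model

We consider a $d$-dimensional box or torus with $N$ vertices. The matter at vertex $j$ and the $d$ links leaving $j$ in the positive directions form *cell* $j$. A compact group $\mathcal G$ acts at each vertex through unitaries $\mathcal U_j(g)$. These commute for different $j$, and each is a product of unitaries on cell $j$ and its $d$ preceding neighbors. Fermions are allowed, with all Hamiltonian terms and gauge transformations of even parity.

Let $P_j=\int dg\,\mathcal U_j(g)$ and $Q_j=1-P_j$. The target sector is the range of $\mathcal P_0=\prod_jP_j\neq0$. The faulty theory is

$$H=H_0+H_1+VH_G,\qquad H_G=\sum_jC_j. \tag{1}$$

Here $H_0$ is gauge invariant. The penalty $C_j$ depends only on the irreducible representation at $j$. It vanishes on the trivial one and is at least $1$ on all others, so $C_j\ge Q_j$. The error is a sum of Hermitian terms on sets $X$ of cells,

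$$H_1=\sum_Xh_X,\qquad \lambda=\max_j\sum_{X\ni j}\|h_X\|. \tag{2}$$

We do not assume that $\lambda$ is small, that the range is finite, or that $H_G$ has integer spectrum.

Let $\bar h_X$ be the average of $h_X$ over all gauge transformations. It is supported on $X$, and $\|\bar h_X\|\le\|h_X\|$. The adjusted theory is

$$H_{\rm adj}=H_0+\sum_X\bar h_X. \tag{3}$$

On the target sector it equals the Hamiltonian $H_0+\mathcal P_0H_1\mathcal P_0$ of Ref. [4]. When the cells have finite dimension $q$, we write $J$ for $\lambda$ plus the norm (2) of $H_0$. When they are infinite dimensional, we consider states of finite energy and read operator inequalities as quadratic forms.

Our main example is the $\mathrm U(2)$ quantum link model [4,19] on a ring with even $N$,

$$H_0=\sum_j\Big[\kappa\sum_{\alpha,\beta}\big(\psi_j^{\alpha\dagger}r_j^\alpha l_{j+1}^{\beta\dagger}\psi_{j+1}^\beta+{\rm H.c.}\big)+\kappa' n_jn_{j+1}+\mu(-1)^jn_j\Big]. \tag{4}$$

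The matter fermions $\psi_j$ and the rishons $l_j,r_j$ are color doublets with occupations $n_j,n_{l,j},n_{r,j}$. Each link holds one rishon, $n_{r,j}+n_{l,j+1}=1$. Appendix B extends the results to errors that change this number. The generators and the penalty are

$$G_j=n_j+n_{l,j}+n_{r,j}-2,\qquad G_j^a=\sum_{f=\psi,l,r}f_j^\dagger\sigma^af_j,\qquad C_j=\tfrac14\Big[G_j^2+\sum_a(G_j^a)^2\Big]. \tag{5}$$

For color spin $s$ we have $\sum_a(G^a_j)^2=4s(s+1)$, and $s$ is half-integer exactly when $G_j$ is odd. The lowest nonzero value of $C_j$ is therefore $1$. This is the full protection of Ref. [4] divided by four.

The electric field $\mathcal E_j=(n_{l,j+1}-n_{r,j})/2$ takes the values $\pm\frac12$. For every field configuration, each vertex has exactly one singlet. It consists of two fermions and has $n_j=1+\mathcal E_j-\mathcal E_{j-1}$. The target sector thus has a basis of $2^N$ product states $|b\rangle$, labeled by the bits $b_j=\frac12+(-1)^j\mathcal E_j$. In this basis the mass term is $2\mu\sum_j(b_j-\frac12)$.

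## 3. Quench dynamics with full gauge protection

### 3.1. Gauge violation

We prepare a state $\rho$ in the target sector and evolve it with $H$. As in Ref. [4], we study the temporally averaged violation, and we are interested in its largest value:

$$\varepsilon(t)=\frac1{Nt}\int_0^tds\,{\rm Tr}\,\rho(s)H_G,\qquad \varepsilon^*=\sup_{t>0}\varepsilon(t). \tag{6}$$

Energy conservation alone gives $\varepsilon^*\le2J/V$.

To do better, choose any $T>0$ and split $V=V_1+V_2+V_3$ into positive parts. Let $Z_T={\rm Tr}\,\mathcal P_0e^{-H_{\rm adj}/T}$ and $F_T=-T\ln Z_T$, and define

$$\Delta(v,T)=\frac TN\ln\frac{{\rm Tr}\,e^{-(H_{\rm adj}+vH_G)/T}}{Z_T},\qquad R=\Delta(V_2,T)+\frac{4(d+1)\lambda^2}{V_3}. \tag{7}$$

The quantity $\Delta$ is the free energy per vertex that the gauge theory gains by admitting static charges at a price $v$.

Our central result consists of two inequalities, proved in Appendix A. First, for every $\rho$ in the target sector, every $N$ and every $t$,

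$$\frac{{\rm Tr}\,\rho(t)H_G}{N}\le\frac{f+R}{V_1},\qquad f=\frac{{\rm Tr}\,\rho H_{\rm adj}-TS(\rho)-F_T}{N}, \tag{8}$$

where $S$ is the von Neumann entropy. Second, for every orthonormal family $\{\phi_i\}$ in the target sector, with energies $E_i=\langle\phi_i|H_{\rm adj}|\phi_i\rangle$ and violations $\varepsilon_i^*$,

$$\sum_i\exp\Big[\frac{NV_1\varepsilon_i^*-E_i}{T}\Big]\le16\pi^2Z_T\,e^{NR/T}. \tag{9}$$

Equation (9) resembles Jarzynski's relation [20], but each initial state is evaluated at its own worst time.

Suppose that $\phi_i$ is drawn with probability $p_i$, and let $f$ now be any number with $E_i+T\ln p_i\le F_T+Nf$ for all $i$. Markov's inequality applied to (9) gives, for every $\eta>0$,

$${\rm Prob}\Big[\varepsilon^*>\frac{f+R+\eta}{V_1}\Big]\le16\pi^2e^{-N\eta/T}. \tag{10}$$

### 3.2. Thermal initial states

To use these inequalities we must bound $\Delta$. Appendix B does so for three classes of theories.

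**(i) Theories with screening matter.** Suppose that the matter can complete any configuration of link representations around a vertex to a singlet. This holds for the $\mathrm U(2)$ chain. It also holds, in any dimension, for $\mathrm{SU}(N_c)$ quantum link models with fermionic rishons and one flavor of quarks. For arbitrary $H_0$ and $H_1$,

$$\Delta(v,T)\le T\,q^{2(d+1)}\,e^{-[v-2(d+1)J]/T}. \tag{11}$$

**(ii) Finite gauge groups.** Let the links carry $\ell^2(\mathcal G)$, with or without matter, on a cubic box whose outermost forward links end freely. Set $\theta=2J+2T\ln q$ and $c_d=2^{d-1}d(d+1)$. For arbitrary $H_0$ and $H_1$, and $v\ge2c_d\theta$,

$$\Delta(v,T)\le c_d\theta\,(4c_d\theta/v)^{d-1}+Te^{-v/2T}. \tag{12}$$

**(iii) Untruncated Yang–Mills theory.** Let $\mathcal G$ be a compact connected Lie group, $H_0$ the pure-gauge Kogut–Susskind Hamiltonian [21], and $C_j$ the normalized quadratic Casimir operator. Suppose that the gauge average of $H_1$ is a continuous function of the link variables, for example zero. For $v\ge T$,

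$$\Delta(v,T)\le c_{\mathcal G}\,Te^{-v/T}, \tag{13}$$

where $c_{\mathcal G}$ depends only on the group.

Now take $V_1=V_2=V_3=V/3$ and start from the Gibbs state of $H_{\rm adj}$ in the target sector. Then $f=0$, and (8) becomes

$$\sup_t\frac{{\rm Tr}\,\rho(t)H_G}{N}\le36(d+1)\frac{\lambda^2}{V^2}+\frac{3\Delta(V/3,T)}{V}. \tag{14}$$

At fixed $T$, the last term is exponentially small in $V$ in classes (i) and (iii). In class (ii) it is $O(V^{-d})$, which suffices for $d\ge2$. In all these cases the violation is $O(1/V^2)$ at every time, with constants independent of $N$. This includes power-law errors and, in class (iii), an unbounded electric energy. Neither is allowed in the prethermal theorems of Refs. [6,10].

The conclusion extends to pure states. Draw an eigenstate of $H_{\rm adj}$ with its Gibbs weight, so that again $f=0$. By (10), $\varepsilon^*$ exceeds the right-hand side of (14) by more than $3\lambda^2/V^2$ with probability at most $16\pi^2e^{-N\lambda^2/TV}$.

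For finite cells, one may instead divide the spectrum into shells of width $\omega$ and select the shell of largest Gibbs weight. The uniform distribution on any orthonormal basis of that shell has $Nf\le\omega+T\ln(1+2NJ/\omega)$. For $\omega\le N\lambda^2/V$ and large $N$, almost all states of the basis therefore have $\varepsilon^*=O(1/V^2)$.

### 3.3. Product initial states

Experiments usually start from product states, which are far from equilibrium. Consider the $\mathrm U(2)$ chain with any gauge-invariant $H_0$ and any error $H_1$, and let $V\ge eJ$. We show in Appendix C that

$$\varepsilon^*\le\frac{4\sigma^2\ln(V/J)+CJ^2\sqrt{\ln(V/J)}}{V^2} \tag{15}$$

for all the product states $|b\rangle$ except a fraction of at most

$$160\,\exp\big[-NJ^2/(72V^2)\big]. \tag{16}$$

Here $C$ is a numerical constant, and $\sigma\le6J$ is defined in Appendix C. If $H_{\rm adj}$ reduces to the mass term on the target sector, then $\sigma=|\mu|$.

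At fixed $V$, the exceptional fraction vanishes exponentially with the volume. For every $N$, the instantaneous violation averaged over all $b$ also obeys the bound (15).

### 3.4. Local observables

The same argument controls other observables. Let $A$ be a gauge-invariant sum of local terms whose norm (2) is at most $1$, and let $F_T(s)$ be the free energy of $H_{\rm adj}-sA$ in the target sector. Assume a bounded susceptibility, $-F_T''(s)\le N\chi$ for $|s|\le s_0$, with $\chi$ and $s_0$ independent of $N$. Starting from the Gibbs state in class (i) or (ii), Appendix A gives

$$\sup_t\frac{|\langle A\rangle_t-\langle A\rangle_0|}{N}\le\frac Rs+\frac{\chi s}2,\qquad 0<s\le s_0. \tag{17}$$

Here $R$ is evaluated using (11) or (12) with $J$ replaced by $J+s_0$.

Whenever $R=O(1/V)$, choosing $s\propto V^{-1/2}$ makes the right-hand side $O(V^{-1/2})$. The adjusted theory predicts a constant $\langle A\rangle$, and the faulty theory follows this prediction to that accuracy at all times.

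## 4. Quench dynamics with resonant errors

The order $\lambda^2/V^2$ in (14) is already reached for $H_0=0$ by an on-site Rabi coupling between a singlet and a violating state. The other two entries of the table are also optimal. To show this, we take the $\mathrm U(2)$ chain with only the mass term, $\mu>0$. The errors constructed in Appendix D are periodic, and $N$ is a multiple of the period.

**Typical states.** Fix $c<4$. For every sufficiently large rational $V/\mu$, there are errors with arbitrarily small $\lambda$ and $\mathcal P_0H_1\mathcal P_0=0$ such that

$$\varepsilon(\infty)\ge c\,\frac{\mu^2\ln(V/\mu)}{V^2} \tag{18}$$

for a fraction of the product states that tends to one as $N\to\infty$. Since $\sigma=\mu$ here, the logarithm and the factor $4$ in (15) are both necessary. The range of these errors depends on $V$, but not on $N$ or $\lambda$.

**Exceptional states.** Let $V\ge7\mu$ and $0<\eta\le\mu/20$. There is an error whose terms act on at most three consecutive cells, with $\lambda\le4\eta+4\mu^2/V$, such that the product state $b=(1,\dots,1)$ has

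$$\varepsilon(\infty)\ge\frac{\mu}{3V}. \tag{19}$$

Thus the plateau $\propto\lambda^2/V^2$ cannot hold for all initial states in large systems, even for weak short-range errors. A restriction on the initial state, as in Sec. 3, is unavoidable.

## 5. Conclusion and outlook

We have bounded the gauge violation under a fixed, volume-independent penalty at all times. For thermal states of the theories in Sec. 3.2, the plateau $\propto1/V^2$ is permanent. In the $\mathrm U(2)$ chain, typical product states lose at most a logarithm, while exceptional ones can lose a full power of $V$. All three orders are attained.

These results concern the Gauss laws and equilibrium observables. They do not extend the time for which an individual nonequilibrium trajectory is reproduced, and (15) does not certify any particular product state. The bound (15) carries over, with other constants, to any theory in class (i) that satisfies the Gaussian estimate (C.1). Establishing that estimate for $\mathrm{SU}(3)$ in higher dimensions is a natural next step. Single-body protection needs a different idea, since its penalty is not positive.

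## Appendix A. Derivation of the all-time inequalities

**Bound on the errors.** Let $w_X=h_X-\bar h_X$ and $W=\sum_Xw_X$. Let $P^X$ be the product of the $P_j$ over the vertices whose gauge transformations act on $X$. These transformations are absorbed by $P^X$, and all others commute with $h_X$. Hence $P^Xw_XP^X=0$.

For a unit vector $\phi$, put $z_X=\|(1-P^X)\phi\|$. For any $\xi>0$,

$$|\langle\phi|w_X|\phi\rangle|\le2\|w_X\|z_X\le2\|h_X\|\,(\xi+z_X^2/\xi).$$

Now $1-P^X$ is at most the sum of the corresponding $Q_j$, and each vertex acts on at most $d+1$ cells. Therefore $\sum_X\|h_X\|z_X^2\le(d+1)\lambda\langle H_G\rangle$. Also $\sum_X\|h_X\|\le N\lambda$. Choosing $\xi=2(d+1)\lambda/V_3$ gives

$$W\ge-V_3H_G-4(d+1)\lambda^2N/V_3.$$

Define $K=H-V_1H_G$. Then $K\ge H_{\rm adj}+V_2H_G-4(d+1)\lambda^2N/V_3$, and the min–max principle yields

$${\rm Tr}\,e^{-K/T}\le Z_Te^{NR/T}. \tag{A.1}$$

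**Proof of (8) and (17).** For an initial state in the target sector, $\langle H\rangle_0=\langle H_{\rm adj}\rangle_0$. Energy conservation gives

$$V_1\langle H_G\rangle_t=\langle H_{\rm adj}\rangle_0-\langle K\rangle_t. \tag{A.2}$$

The entropy is conserved as well. The Gibbs variational principle thus implies $\langle K\rangle_t\ge TS(\rho)-T\ln{\rm Tr}\,e^{-K/T}$. Together with (A.1), this proves (8).

For (17), repeat the argument with $K-sA$ in place of $K$ and drop the nonnegative term $V_1\langle H_G\rangle_t$. For the Gibbs state this gives

$$s\langle A\rangle_t\le F_T-F_T(s)+NR\le s\langle A\rangle_0+N\chi s^2/2+NR.$$

Using both signs of $s$ proves (17).

**A maximal inequality.** Let $x\ge0$ be a Hilbert–Schmidt operator and $x(s)=e^{iHs}xe^{-iHs}$. We claim that, for any orthonormal family,

$$\sum_i\Big[\sup_{t>0}\frac1t\int_0^tds\,\langle\phi_i|x(s)|\phi_i\rangle\Big]^2\le16\pi^2\,{\rm Tr}\,x^2. \tag{A.3}$$

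Up to the constant, this is a special case of the theorem of Junge and Xu [18]. We give a direct proof by the classical $TT^*$ method [22].

Let $k_t(s)=t/[\pi(t^2+s^2)]$ and $\mathcal M_tx=\int ds\,k_t(s)x(s)$. The map $\mathcal M_t$ is self-adjoint for the Hilbert–Schmidt product, and

$$k_t*k_{t'}=k_{t+t'}\le k_t+k_{t'}.$$

Choose finitely many indices $i$, with times $t_i$ and weights $c_i\ge0$. Put

$$a_i=c_i|\phi_i\rangle\langle\phi_i|,\qquad a=\sum_ia_i,\qquad y=\sum_i\mathcal M_{t_i}a_i.$$

Since ${\rm Tr}\,a_ia_k(s)\ge0$,

$${\rm Tr}\,y^2=\sum_{i,k}{\rm Tr}\,a_i\mathcal M_{t_i+t_k}a_k\le\sum_{i,k}{\rm Tr}\,a_i(\mathcal M_{t_i}+\mathcal M_{t_k})a_k=2\,{\rm Tr}\,ay.$$

Thus $\|y\|_2\le2\|a\|_2=2\|c\|_2$, and

$$\sum_ic_i\langle\phi_i|\mathcal M_{t_i}x|\phi_i\rangle={\rm Tr}\,yx\le2\|c\|_2\|x\|_2.$$

Optimize over $c$ and the $t_i$. Since $k_t\ge1/(2\pi t)$ on $[0,t]$, Eq. (A.3) follows.

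**Proof of (9).** Take $x=e^{-K/2T}$. By (A.2) and Jensen's inequality, applied to the quantum average and the time average together,

$$\exp\Big[\frac{NV_1\varepsilon_i(t)-E_i}{2T}\Big]\le\frac1t\int_0^tds\,\langle\phi_i|x(s)|\phi_i\rangle.$$

Take the supremum over $t$, square, and sum over $i$. Equations (A.3) and (A.1) then give (9).

## Appendix B. Free energy of static charges

**Repair of violations.** For a set $B$ of vertices, let $\Pi_B=\prod_{j\in B}Q_j\prod_{j\notin B}P_j$ and $Z_B={\rm Tr}\,\Pi_Be^{-H_{\rm adj}/T}$. Suppose that, for every $B$, some channel maps all states in $\Pi_B$ into the target sector. Suppose also that its Kraus operators have definite fermion parity and act on $m\le a_1|B|+a_2N$ cells.

Apply this channel to the Gibbs state of $H_{\rm adj}$ in $\Pi_B$. Terms outside the $m$ cells commute with the Kraus operators, so the energy rises by at most $2Jm$. At most $q^{2m}$ Kraus operators are needed. Subadditivity for the Stinespring dilation then shows that the entropy falls by at most $2m\ln q$.

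The variational principle in the target sector now gives $Z_B\le Z_Te^{m\theta/T}$, with $\theta=2J+2T\ln q$. Since $H_G\ge|B|$ on $\Pi_B$ and commutes with $H_{\rm adj}$,

$${\rm Tr}\,e^{-(H_{\rm adj}+vH_G)/T}\le\sum_Be^{-v|B|/T}Z_B\le Z_T\,e^{a_2N\theta/T}\big(1+e^{-(v-a_1\theta)/T}\big)^N.$$

Consequently,

$$\Delta(v,T)\le a_2\theta+Te^{-(v-a_1\theta)/T}. \tag{B.1}$$

**Class (i).** Each link space has the form $\bigoplus_\nu L_\nu\otimes R_\nu$, where the two endpoints act on the two factors. The hypothesis is that, for all labels $\nu$ around $j$, the matter and the factors adjacent to $j$ contain a singlet.

Measure these labels, discard the state of the matter and the adjacent factors, and prepare that singlet. The Kraus operators can be chosen with definite parity, and they commute with $\mathcal U_k$ for all $k\ne j$. Doing this at every $j\in B$ gives $a_1=d+1$ and $a_2=0$, which proves (11). Reference [23] uses a related correspondence between matter and link configurations to eliminate fermions.

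For the $\mathrm U(2)$ chain, the singlets were identified in Sec. 2. For $\mathrm{SU}(N_c)$, the rishon factors are exterior powers $\Lambda^p$ of the fundamental representation. The product $\Lambda^p\otimes\Lambda^{p'}$ contains $\Lambda^{(p+p')\bmod N_c}$. This follows from the wedge product if $p+p'\le N_c$, and from its dual otherwise. The factors at a vertex therefore contain some $\Lambda^p$, and the quark Fock space contains its dual $\Lambda^{N_c-p}$.

To admit errors that change the rishon number in the $\mathrm U(2)$ chain, add $(n_{r,j}+n_{l,j+1}-1)^2$ to $C_j$ and include the corresponding link $\mathrm U(1)$ in $\mathcal G$. First reset every faulty link to one rishon, and then repair the vertices $j$ and $j+1$ for $j\in B$. This gives $a_1=3$ and $a_2=0$, so only constants change in (11) and (15).

**Class (ii).** For a link $e$ joining $j$ to $k$, define

$$A_x=\sqrt{|\mathcal G|}\;P_j\,|x\rangle\langle x|_e,\qquad x\in\mathcal G.$$

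Since $\mathcal U_j$ acts freely on the link basis, $\sum_xA_x^\dagger A_x=1$. This channel enforces Gauss's law at $j$ and commutes with all $\mathcal U_i$ for $i\ne j,k$.

Take a tree that contains $B$ and is rooted at the corner vertex with free links. Apply the channel at each vertex along the link to its parent, treating children before parents. At the root, use a free link. All constraints are then satisfied.

Let the box have side $L$, and choose an integer $\ell\ge1$. Draw the axis-parallel lines through the sublattice of spacing $\ell$ that contains the root. For $\ell\le L$, they contain at most $2^{d-1}dN\ell^{1-d}$ vertices. Join each point of $B$ to them by a path of at most $d\ell$ vertices. For $\ell>L$, omit the lines and join each point directly to the root.

A spanning tree of the resulting set gives $a_1=c_d\ell$ and $a_2=c_d\ell^{1-d}$. Choosing $\ell=\lfloor v/(2c_d\theta)\rfloor$ in (B.1) proves (12).

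**Class (iii).** We use the positivity familiar from the Polyakov-loop description of static charges [24]. The Hamiltonian $H_{\rm adj}$ is a Laplacian plus a real potential. By the Feynman–Kac formula, $e^{-H_{\rm adj}/T}$ has a nonnegative kernel. Hence

$${\rm Tr}\Big[\prod_j\mathcal U_j(g_j)\,e^{-H_{\rm adj}/T}\Big]\ge0$$

for all $(g_j)$, and the Haar integral of this trace is $Z_T$.

The heat kernel $p_s$ on $\mathcal G$ satisfies

$$e^{-sC_j}=\int dg\,p_s(g)\,\mathcal U_j(g),\qquad p_s(g)\le p_s(1)=\sum_\nu d_\nu^2e^{-sc_\nu}.$$

Here $d_\nu$ and $c_\nu$ are the dimensions and Casimir values of the irreducible representations. It follows that $\Delta(v,T)\le T\ln p_{v/T}(1)$. This proves (13), with $c_{\mathcal G}=\sum_{\nu\ne{\rm trivial}}d_\nu^2e^{1-c_\nu}$.

## Appendix C. Bound for product states

Identify the target sector with the $N$ qubits $b_j$, and let $\hat H$ be the restriction of $H_{\rm adj}$ to it. Each $|b\rangle$ is created by a product of commuting two-fermion operators, one per vertex. A term supported on $X$ therefore restricts to an operator on the qubits within distance one of $X$. The terms acting on any given qubit have total norm at most $3J$.

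Let $\mathbb E_j$ be the normalized partial trace over qubit $j$, and let $\bar E=2^{-N}{\rm Tr}\,\hat H$. Define

$$D_j=\mathbb E_{j+1}\cdots\mathbb E_N(1-\mathbb E_j)\hat H,\qquad \sigma^2=\frac1N\sum_j\|D_j\|^2.$$

Then $\hat H-\bar E=\sum_jD_j$ and $\|D_j\|\le6J$. The operator $D_j$ acts on qubits $1,\dots,j$ and satisfies $\mathbb E_jD_j=0$. For the mass term, $\|D_j\|=|\mu|$.

Convexity of the exponential gives $\mathbb E_je^{sD_j}\le\cosh(s\|D_j\|)$. Removing $D_N,D_{N-1},\dots$ in turn with the Golden–Thompson inequality yields a Gaussian estimate of known form [25],

$$2^{-N}{\rm Tr}\,e^{s(\hat H-\bar E)}\le e^{N\sigma^2s^2/2}\qquad(s\in\mathbb R). \tag{C.1}$$

Set $\eta=J^2/V$. Jensen's inequality gives $e^{sE_b}\le\langle b|e^{s\hat H}|b\rangle$. By (C.1) and the Chernoff bound, the fraction of states with $E_b>\bar E+N\eta$ is at most $e^{-N\eta^2/2\sigma^2}\le e^{-NJ^2/(72V^2)}$.

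For the remaining states, take $p_b=2^{-N}$. Equation (C.1) with $s=-1/T$ gives

$$E_b+T\ln p_b-F_T\le N\big(\eta+\sigma^2/2T\big).$$

The derivation of (10) applies to this subfamily. Apart from a further fraction $16\pi^2e^{-N\eta/T}$, we obtain

$$V_1\varepsilon^*\le\frac{\sigma^2}{2T}+2\eta+R. \tag{C.2}$$

Let $\mathcal L=\ln(V/J)\ge1$ and $\delta=1/(2\sqrt{\mathcal L})$, and choose

$$V_3=\delta V,\qquad V_1=V_2=\frac{(1-\delta)V}2,\qquad T=\frac{V_2}{2\mathcal L}.$$

Then $J/T\le8/e$ and $e^{-V_2/T}=J^2/V^2$. Equation (11) with $q=16$ gives $\Delta(V_2,T)=O(J^2/V)$, so $R=O(J^2/\delta V)$. Equation (C.2) becomes

$$\varepsilon^*\le\frac{4\sigma^2\mathcal L}{(1-\delta)^2V^2}+O\Big(\frac{J^2}{\delta V^2}\Big),$$

with numerical implied constants. This is (15). Since $\eta/T\ge4J^2/V^2$, the two exceptional fractions add up to at most (16).

The statement about the average over $b$ follows from (8) with $\rho=2^{-N}\mathcal P_0$, for which (C.1) gives $f\le\sigma^2/2T$.

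## Appendix D. Construction of resonant errors

Divide the ring into blocks of $L+2$ cells, numbered $0,\dots,L+1$, with $L$ even. The errors act on the fermions at vertices $1,\dots,L+1$ and conserve the fields on links $0$ and $L+1$. Since $H_0+VH_G$ is a sum of vertex terms, the blocks evolve independently. We define the errors separately for each value of the two conserved fields.

**Proof of (18).** Choose $c<c'<4$, and set

$$n=c'\,\frac{\mu^2\ln(V/\mu)}{V^2},\qquad \gamma=\frac{V+3\mu}{2\mu}.$$

Since $\gamma$ is rational, there is an even integer $k=nL+O(1)$, as $L\to\infty$, for which $k\gamma$ is an integer.

Call a gauge-invariant basis state of the block a *source* if $m$ of the bits $b_1,\dots,b_L$ equal $1$, with $|m-L/2|\le L^{2/3}$. We construct *partners* of the same energy as follows.

1. Select $k$ of the even vertices $2,4,\dots,L$.
2. Set $\mathcal E=\frac12$ on both links adjacent to each selected vertex. Exactly one bit of each such pair equals $1$.
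3. At each selected vertex, replace the singlet by the state with two matter fermions and one rishon of color $1$. This state has $C_j=1$, and the replacement costs $V+\mu$.
4. Set $m-k\gamma$ of the other $L-2k$ bits to $1$, with singlets at all other vertices.

The energy of a partner relative to the source is $2\mu(k-k\gamma)+k(V+\mu)=0$. The numbers of partners and sources at given $m$ are

$$\binom{L/2}{k}\binom{L-2k}{m-k\gamma}\qquad\text{and}\qquad\binom Lm.$$

Let $s_2$ be the binary entropy in nats. As $L\to\infty$, the logarithm of their ratio, divided by $L$, converges uniformly in $m$ to

$$\tfrac12s_2(2n)+(1-2n)\,s_2\Big(\frac12-\frac{n(\gamma-1)}{1-2n}\Big)-\ln2=n\ln\frac V\mu\,\Big[2-\frac{c'}2+o(1)\Big].$$

Here $o(1)$ refers to $V/\mu\to\infty$, and we used $s_2(\frac12-x)=\ln2-2x^2+O(x^4)$. The limit is positive for large $V/\mu$. For any $M$ and sufficiently large $L$, we can therefore assign to every source $M$ partners of its own.

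Join each source and its partners in a path, with the source at one end and hopping amplitude $\lambda/2$. The resulting block operator has norm at most $\lambda$ and vanishes between gauge-invariant states. It has even parity because $k$ is even.

A uniform path of $M+1$ sites has simple spectrum, and each eigenvector has weight at most $2/(M+2)$ at the end site. A block that starts in a source thus has an infinite-time average of $H_G$ of at least $k[1-2/(M+2)]$.

For random $b$, the blocks are independent, and each is a source with probability tending to one as $L\to\infty$. Fix $M$ and $L$ large enough. The law of large numbers as $N\to\infty$ then gives (18).

**Proof of (19).** Choose an even $L$ with $|L-V/\mu|\le1$, so that $L\ge6$. For $\delta\in[-\mu,\mu]$, put $\omega=(2V-\delta)/L$. Then $|\omega-2\mu|\le3\mu/L\le4\mu^2/V$ and $\omega\ge3\mu/2$. The error in each block has three parts.

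1. A detuning $(\omega-2\mu)\sum_{j=1}^Lb_j$.
2. For $1\le j\le L$, a gauge-invariant flip of $b_j$ with amplitude $\eta$. It acts only if both ends of link $j$ are singlets, $b_{j-1}=0$ and $b_{j+1}=1$. The condition on $b_{j-1}$ is dropped for $j=1$, and that on $b_{j+1}$ for $j=L$.
3. If $b_{L-1}=b_L=0$, vertex $L$ holds two rishons and no matter. In this case, their singlet is coupled with amplitude $\eta$ to one triplet state, which has $C_L=2$.

These terms have the range and strength stated in Sec. 4.

Starting from $b=(1,\dots,1)$, the block remains in the span of $L+2$ states. For $0\le m\le L$, state $m$ has $b_1=\dots=b_m=0$ and all other bits equal to $1$. State $L+1$ contains the triplet. In this basis $H$ is tridiagonal, with off-diagonal entries $\eta$. Up to a constant, its diagonal is

$$(0,\,-\omega,\,-2\omega,\,\dots,\,-L\omega,\,\delta).$$

The spectrum is simple, so the normalized top eigenvector $\varphi$ can be chosen continuous in $\delta$. Its eigenvalue satisfies $E\ge\max(0,\delta)$.

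The submatrix on states $1,\dots,L$ is at most $-\omega+2\eta\le-\mu$. The eigenvalue equation therefore bounds the norm of $(\varphi_1,\dots,\varphi_L)$ by $\eta/\mu\le1/20$.

At $\delta=-\mu$, the equation $(E-\delta)\varphi_{L+1}=\eta\varphi_L$ gives $|\varphi_{L+1}|\le1/20$. At $\delta=\mu$, the equation $E\varphi_0=\eta\varphi_1$ gives $|\varphi_0|\le1/20$. By continuity, some $\delta$ in between has $\varphi_0^2=\varphi_{L+1}^2\ge0.498$, and we choose this value.

The infinite-time probability of state $L+1$ is then at least $\varphi_0^2\varphi_{L+1}^2\ge0.248$. Hence

$$\varepsilon(\infty)\ge\frac{2\times0.248}{L+2}\ge\frac{0.496\,\mu}{V+3\mu}\ge\frac{\mu}{3V},$$

which is (19).
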